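\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\hom}{\widehat{\omega}}
\newcommand{\Fom}{\mathcal{F}^p_{\alpha,\omega}}
\newcommand{\Fv}{\mathcal{F}^p_{\alpha,v}}
\newcommand{\Ainf}{A^{restricted}_{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Littlewood-Paley formula for weighted Fock spaces]
{A maximal function proof of the Littlewood-Paley formula for Fock spaces
with $A_\infty$-type weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Littlewood-Paley formula of
Cascante, F\`abrega and Pel\'aez for the Fock spaces $\Fom$ with
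$\om\in\Ainf$. Cauchy's estimate and Taylor's formula bound an entire function
and its $k$-th derivative pointwise by a Gaussian maximal function of each
other, and this maximal function is bounded on $\Fom$. All $p>0$ and all $k$ are
treated at once, without the Fock projection. We also recover the description
of the Carleson measures for these spaces.
\end{abstract}

\maketitle

\section{Introduction}

We write $H(\C)$ for the entire functions, $dA$ for area measure and $D(z,r)$
for the open disc with center $z$ and radius $r$. A weight is a nonnegative
locally integrable function $\om$ on $\C$, and $\om(E)=\int_E\om\,dA$. For
$0<p,\alpha<\infty$, the weighted Fock space $\Fom$ is formed by those
$f\in H(\C)$ for which
$$
\|f\|_{\Fom}^p:=\int_\C|f(z)|^pe^{-p\frac{\alpha}{2}|z|^2}\om(z)\,dA(z)<\infty .
$$
Given $1<s<\infty$, a weight $\om$, positive almost everywhere, is in the class
$A_s^{restricted}$ if for some $r>0$
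\begin{equation}\label{eq:As}
\sup_{Q}\left(\frac1{r^2}\int_Q\om\,dA\right)
\left(\frac1{r^2}\int_Q\om^{-\frac1{s-1}}\,dA\right)^{s-1}<\infty,
\end{equation}
where $Q$ ranges over the squares of side $r$ parallel to the axes. For $s=1$
the second factor is read as $\operatorname{ess\,sup}_Q\om^{-1}$, so that
$A_1^{restricted}\subset A_2^{restricted}$. The union of all these classes is
denoted by $\Ainf$. They are the weights for which the Fock projection is
bounded on the corresponding weighted $L^s$ space, as was shown by Isralowitz
\cite[Theorem~3.1]{Is} for $s>1$ and in \cite{CFP} for $s=1$.

For constant $\om$, descriptions of $\Fom$ through derivatives can be found in
\cite{ChoZhu,Co,CP}. Cascante, F\`abrega and Pel\'aez
\cite[Theorem~1.1]{CFP} extended them as follows.

\begin{theorem}\label{th:LP}
Let $0<p,\alpha<\infty$, $k\in\N$ and $\om\in\Ainf$. Then, for all $f\in H(\C)$,
$$
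\|f\|^p_{\Fom}\asymp\sum_{j=0}^{k-1}|f^{(j)}(0)|^p
+\int_\C|f^{(k)}(z)|^pe^{-p\frac{\alpha}{2}|z|^2}
\frac{\om(z)}{(1+|z|)^{kp}}\,dA(z).
$$
\end{theorem}

The proof in \cite{CFP} rests on the weighted boundedness of the Fock
projection with its kernel replaced by its modulus. It also needs embeddings
between Fock spaces, an integral representation of $f$ in terms of $f'$, the
unweighted formula, and an iteration in $k$. We know of no other proof for the
whole class $\Ainf$. Bao, Ma and Zhu \cite[Section~4]{BMZ} have simplified the
unweighted case, taking the main theorem of \cite{ChoZhu} as their starting
point.

Our purpose is to prove Theorem~\ref{th:LP} directly from \eqref{eq:As}, using
none of these tools. For $f\in H(\C)$ put
\begin{equation}\label{eq:max}
[f](z):=|f(z)|e^{-\frac{\alpha}{2}|z|^2},\qquad
f^*(z):=\sup_{w\in\C}\,[f](w)\,e^{-\frac{\alpha}{4}|z-w|^2},
\end{equation}
and let $T_{k-1}f$ be the Taylor polynomial of $f$ at $0$ of degree $k-1$. The
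proof consists of three inequalities:
\begin{gather*}
\|f^*\|_{L^p(\om)}\lesssim\|f\|_{\Fom},\\
[f^{(k)}](z)\lesssim(1+|z|)^kf^*(z),\qquad
[f-T_{k-1}f](z)\lesssim\frac{(f^{(k)})^*(z)}{(1+|z|)^{k}} .
\end{gather*}
The first contains no derivatives, and the other two involve neither $\om$ nor
$p$. No finiteness has to be assumed beforehand, so there is no approximation
argument either.

The ingredients have precedents. The function $f^*$ is modelled on Peetre's
maximal function \cite{Pe} for functions of exponential type. The estimates of
Lemma~\ref{le:weight} are known, see \cite[Lemma~3.4]{Is} and
\cite[Lemmas~2.8 and~3.1]{CFP}, and we prove them again from the definition.
A relative of the first inequality above is the fact that $\om$ can be replaced
by its averages over unit discs without changing $\Fom$; see
\cite[Lemma~2.6]{Chen} and the reference given there. Cauchy's estimate at
scale $1/|z|$ and integration along rays are the usual ways to get global
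growth bounds, as in \cite[Proposition~2.2]{CCK} and \cite[Theorem~7]{BMZ}. Our
observation is that these two arguments still work when the global supremum is
replaced by $f^*(z)$, and that this is enough for every $p$ and $\om$.

The principal application of Theorem~\ref{th:LP} in \cite{CFP} concerns
Carleson measures, and for completeness we derive it too. Set
$$
\om_\gamma(z):=(1+|z|)^{-\gamma}\om(z),\qquad\gamma\in\R .
$$
For $n\ge0$ let $D^{(n)}f=f^{(n)}$, and for $n<0$ let $D^{(n)}$ be the $|n|$-th
iterate of $f\mapsto\int_0^zf(\zeta)\,d\zeta$. The next statement contains
\cite[Theorem~1.2]{CFP}. An unbounded operator is given the norm $\infty$.

\begin{theorem}\label{th:Carleson}
Let $0<p,q,\alpha<\infty$, $n\in\Z$, $\om\in\Ainf$ and $v=\om_{np}$. For a
positive Borel measure $\mu$ on $\C$, put
$d\lambda(z)=e^{q\frac\alpha2|z|^2}d\mu(z)$ and
$$
G(a)=\frac{\lambda(D(a,1))}{v(D(a,1))^{q/p}},\qquad
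H(a)=\frac{\lambda(D(a,1))}{v(D(a,1))}.
$$
Let $B=\sup_\C G$ if $p\le q$, and $B=\|H\|_{L^{p/(p-q)}(v)}$ if $q<p$. Then
$$
\|D^{(n)}\|^q_{\Fom\to L^q(\mu)}+C_{\mu,n}\asymp
\|I_d\|^q_{\Fv\to L^q(\mu)}\asymp B,
$$
where $I_d$ is the identity, $C_{\mu,n}=0$ for $n\ge0$, and
$C_{\mu,n}=\max_{0\le j<|n|}\|z^j\|^q_{L^q(\mu)}$ for $n<0$.
\end{theorem}

Section~\ref{sec:weights} proves the maximal inequality, and
Section~\ref{sec:LP} completes the proof of Theorem~\ref{th:LP}.
Section~\ref{sec:Carleson}, on which that proof does not depend, deals with
Theorem~\ref{th:Carleson}.

The notation $X\lesssim Y$ means $X\le CY$, with $C$ depending only on the
weight and the fixed numerical parameters, and $X\asymp Y$ means
$X\lesssim Y\lesssim X$. Both sides may be infinite. We abbreviate
$L^p(\C,\om\,dA)$ to $L^p(\om)$.

\section{$\Ainf$ weights and the maximal function}\label{sec:weights}

Fix $\om\in\Ainf$, and take $s>1$ and $r>0$ for which \eqref{eq:As} holds. Since
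$1+|z|$ varies by a bounded factor on each square of side $r$, every
$\om_\gamma$ satisfies \eqref{eq:As} as well. Put
$$
\rho=\min\{1,r/2\},\qquad\Delta(z)=D(z,\rho),\qquad
\widehat\om(z)=\om(\Delta(z))\in(0,\infty).
$$
Each $\Delta(z)$ lies in a square of side $r$. Hence H\"older's inequality and
\eqref{eq:As} give, for measurable $h\ge0$,
\begin{equation}\label{eq:Holder}
\widehat\om(z)\left(\int_{\Delta(z)}h\,dA\right)^s
\lesssim\int_{\Delta(z)}h^s\om\,dA,\qquad z\in\C.
\end{equation}
We also note that, for $\beta>0$,
\begin{equation}\label{eq:Gauss}
e^{-2\beta|a|^2}\le e^{2\beta}e^{-\beta|b|^2}\qquad\text{if }|a-b|\le1,
\end{equation}
because then $|b|^2\le2|a|^2+2$.

\begin{lemma}\label{le:weight}
Let $0<p,\alpha,\beta<\infty$. There is $C>0$ such that, for $z,w\in\C$ and
$f\in H(\C)$:
\begin{enumerate}
\item[(i)] $\widehat\om(z)\le Ce^{C|z-w|}\,\widehat\om(w)$;
\item[(ii)] $\int_\C e^{-\beta|u-z|^2}\om(u)\,dA(u)\le C\,\widehat\om(z)$;
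\item[(iii)] $[f](z)^p\,\widehat\om(z)\le C\int_{\Delta(z)}[f]^p\om\,dA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|z-w|\le\rho$, then $\Delta(z)\cap\Delta(w)$ contains a disc of radius
$\rho/2$, so \eqref{eq:Holder} with $h=\chi_{\Delta(w)}$ gives
$\widehat\om(z)\lesssim\widehat\om(w)$. In general, go from $z$ to $w$ in at
most $1+|z-w|/\rho$ such steps.

(ii) By \eqref{eq:Gauss},
$e^{-\beta|u-z|^2}\lesssim\int_{\Delta(u)}e^{-\frac\beta2|w-z|^2}dA(w)$. By
Tonelli's theorem and (i), the integral in (ii) is therefore at most a constant
times
$$
\int_\C e^{-\frac\beta2|w-z|^2}\widehat\om(w)\,dA(w)
\lesssim\widehat\om(z)\int_\C e^{-\frac\beta2|\zeta|^2+C|\zeta|}\,dA(\zeta)
\lesssim\widehat\om(z).
$$

(iii) The entire function $g(u)=f(u)e^{-\alpha\bar zu+\frac\alpha2|z|^2}$
satisfies $|g(u)|=[f](u)e^{\frac\alpha2|u-z|^2}$. Since $|g|^{p/s}$ is
subharmonic, $[f](z)^{p/s}\lesssim\int_{\Delta(z)}[f]^{p/s}\,dA$. Now take
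$h=[f]^{p/s}$ in \eqref{eq:Holder}.
\end{proof}

The function $f^*$ is a supremum of continuous functions, so it is measurable.

\begin{proposition}\label{pr:max}
If $0<p,\alpha<\infty$ and $\om\in\Ainf$, then
$$
\|f^*\|_{L^p(\om)}\lesssim\|f\|_{\Fom},\qquad f\in H(\C).
$$
\end{proposition}

\begin{proof}
Let $\beta=p\alpha/8$. For $u\in\Delta(w)$ we have
$\widehat\om(u)\asymp\widehat\om(w)$ by Lemma~\ref{le:weight}(i). So
Lemma~\ref{le:weight}(iii) at the point $w$ and \eqref{eq:Gauss} give
$$
[f](w)^pe^{-2\beta|z-w|^2}\lesssim
\int_\C e^{-\beta|z-u|^2}\,[f](u)^p\,\frac{\om(u)}{\widehat\om(u)}\,dA(u).
$$
The right side does not depend on $w$, so it also bounds $f^*(z)^p$. Integrate
against $\om(z)\,dA(z)$. By Tonelli's theorem and Lemma~\ref{le:weight}(ii),
the integral in $z$ cancels the denominator $\widehat\om(u)$, and what is left
is $\|f\|^p_{\Fom}$.
\end{proof}

\section{The Littlewood-Paley formula}\label{sec:LP}

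\subsection{Pointwise estimates}
The definition \eqref{eq:max} says that, for every $g\in H(\C)$,
\begin{equation}\label{eq:def}
|g(w)|\le g^*(z)\,e^{\frac\alpha2|w|^2+\frac\alpha4|z-w|^2},\qquad z,w\in\C.
\end{equation}
We use this first on a small circle about $z$, and then on the segment $[0,z]$.

\begin{lemma}\label{le:pointwise}
Let $\alpha>0$ and $k\in\N$. For $f\in H(\C)$ and $z\in\C$,
\begin{align}
[f^{(k)}](z)&\lesssim(1+|z|)^{k}f^*(z),\label{eq:Cauchy}\\
[f-T_{k-1}f](z)&\lesssim(1+|z|)^{-k}(f^{(k)})^*(z).\label{eq:Taylor}
\end{align}
\end{lemma}

\begin{proof}
On the circle $|w-z|=(1+|z|)^{-1}$ we have $|w|^2\le|z|^2+2$, so
$|f(w)|\lesssim f^*(z)e^{\frac\alpha2|z|^2}$ by \eqref{eq:def}. Cauchy's
estimate on this circle is \eqref{eq:Cauchy}.

Next, let $g=f^{(k)}$. Taylor's formula reads
$$
f(z)-T_{k-1}f(z)=\frac{z^k}{(k-1)!}\int_0^1t^{k-1}g((1-t)z)\,dt.
$$
For $0\le t\le1$ we have $\frac12(1-t)^2+\frac14t^2\le\frac12-\frac t4$, so
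\eqref{eq:def} yields
$|g((1-t)z)|\le g^*(z)e^{\frac\alpha2|z|^2}e^{-\frac\alpha4t|z|^2}$. Therefore
$$
[f-T_{k-1}f](z)\le g^*(z)\,\frac{|z|^k}{(k-1)!}
\int_0^1t^{k-1}e^{-\frac\alpha4t|z|^2}\,dt.
$$
The factor that multiplies $g^*(z)$ is at most $1$ when $|z|\le1$. When
$|z|>1$ it is at most $(4/\alpha)^k|z|^{-k}$, as we see by extending the
integral to $(0,\infty)$. This proves \eqref{eq:Taylor}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:LP}}
The integral in the statement is
$\|f^{(k)}\|^p_{\mathcal{F}^p_{\alpha,\om_{kp}}}$. By \eqref{eq:Cauchy} and
Proposition~\ref{pr:max},
$$
\|f^{(k)}\|_{\mathcal{F}^p_{\alpha,\om_{kp}}}
\lesssim\|f^*\|_{L^p(\om)}\lesssim\|f\|_{\Fom}.
$$
For $j<k$, Cauchy's estimate on the unit circle and \eqref{eq:def} give
$|f^{(j)}(0)|\lesssim f^*(z)$ for all $z\in\Delta(0)$. Hence
$|f^{(j)}(0)|\lesssim\|f^*\|_{L^p(\om)}\lesssim\|f\|_{\Fom}$ too.

Conversely, by \eqref{eq:Taylor} and Proposition~\ref{pr:max} for the weight
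$\om_{kp}$,
$$
\|f-T_{k-1}f\|_{\Fom}\lesssim\|(f^{(k)})^*\|_{L^p(\om_{kp})}
\lesssim\|f^{(k)}\|_{\mathcal{F}^p_{\alpha,\om_{kp}}}.
$$
Finally, the monomials belong to $\Fom$ by Lemma~\ref{le:weight}(ii) with
$z=0$, and so
$\|T_{k-1}f\|^p_{\Fom}\lesssim\sum_{j=0}^{k-1}|f^{(j)}(0)|^p$. \qed

\section{Carleson measures}\label{sec:Carleson}

We prove Theorem~\ref{th:Carleson} by the usual scheme, as in \cite{CFP}. The
use of random signs goes back to Luecking \cite{Lu}. Write
$N=\|I_d\|^q_{\Fv\to L^q(\mu)}$, and observe that
$\int_\C|f|^q\,d\mu=\int_\C[f]^q\,d\lambda$. We apply Lemma~\ref{le:weight} to
the weight $v$. By parts (i) and (ii),
$v(D(a,1))\asymp\widehat v(a)\asymp\widehat v(b)$ whenever $|a-b|\le1$.

\subsection{The estimate $N\lesssim B$}
We may suppose that $B<\infty$, so that $\lambda$ is finite on compact sets.
Lemma~\ref{le:weight}(iii) with exponent $q$ and Tonelli's theorem give
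$$
\int_\C[f]^q\,d\lambda\lesssim\int_\C[f]^qHv\,dA.
$$
If $q<p$, H\"older's inequality bounds the right side by $B\|f\|^q_{\Fv}$. If
$p\le q$, Lemma~\ref{le:weight}(iii) shows that
$[f]^{q-p}H\lesssim\|f\|_{\Fv}^{q-p}G$, which leads to the same bound.

\subsection{The estimate $B\lesssim N$}
Suppose that $N<\infty$. The normalized kernels
$k_a(z)=e^{\alpha\bar az-\frac\alpha2|a|^2}$ satisfy
$[k_a](z)=e^{-\frac\alpha2|z-a|^2}$, so $\|k_a\|^p_{\Fv}\lesssim\widehat v(a)$
by Lemma~\ref{le:weight}(ii). Testing on them we find
$\lambda(D(a,2))\lesssim N\widehat v(a)^{q/p}<\infty$. This settles the case
$p\le q$.

Let $q<p$, and define $c_\nu\ge0$ for $\nu\in\Z+i\Z$ by
$c_\nu^{p-q}=\lambda(D(\nu,2))/\widehat v(\nu)$. For a nonempty finite set $E$
of lattice points and signs $\varepsilon_\nu=\pm1$, put
$$
f_\varepsilon=\sum_{\nu\in E}\varepsilon_\nu c_\nu k_\nu,\qquad
S=\sum_{\nu\in E}c_\nu^p\,\widehat v(\nu)
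=\sum_{\nu\in E}c_\nu^q\,\lambda(D(\nu,2)).
$$
Since $\sum_\nu e^{-\frac\alpha4|z-\nu|^2}$ is bounded on $\C$,
$$
[f_\varepsilon](z)^p\lesssim\max_{\nu\in E}c_\nu^pe^{-p\frac\alpha4|z-\nu|^2}
\le\sum_{\nu\in E}c_\nu^pe^{-p\frac\alpha4|z-\nu|^2},
$$
and so $\|f_\varepsilon\|^p_{\Fv}\lesssim S$ by Lemma~\ref{le:weight}(ii). On
the other hand, $\max\{|x+y|,|x-y|\}\ge|y|$ for $x,y\in\C$. Pairing the choices
of signs that differ only at $\nu$, we see that the mean of
$[f_\varepsilon]^q$ over all choices is at least $\frac12c_\nu^q[k_\nu]^q$, for
each $\nu\in E$. The discs $D(\nu,2)$ have bounded overlap, so this mean is
$\gtrsim\sum_{\nu\in E}c_\nu^q\chi_{D(\nu,2)}$. Integration against $\lambda$
gives $S\lesssim NS^{q/p}$, that is, $S\lesssim N^{p/(p-q)}$ uniformly in $E$.
The discs $D(\nu,1)$ cover $\C$, and $H\lesssim c_\nu^{p-q}$ on $D(\nu,1)$.
Hence
$$
\int_\C H^{\frac p{p-q}}v\,dA\lesssim\sum_\nu c_\nu^p\,\widehat v(\nu)
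\lesssim N^{\frac p{p-q}}.
$$

\subsection{The operators $D^{(n)}$}
It remains to compare $N$ with $\|D^{(n)}\|^q_{\Fom\to L^q(\mu)}+C_{\mu,n}$.
For $n=0$ they are equal. For $n>0$, Theorem~\ref{th:LP} shows that
$D^{(n)}:\Fom\to\Fv$ is bounded and has the bounded right inverse $D^{(-n)}$,
and the comparison follows.

For $n=-m<0$, apply Theorem~\ref{th:LP} to $v$, noting that $v_{mp}=\om$:
$$
\|g\|^p_{\Fv}\asymp\sum_{j=0}^{m-1}|g^{(j)}(0)|^p+\|g^{(m)}\|^p_{\Fom},
\qquad g\in H(\C).
$$
Taking $g=D^{(n)}f$ and $g=z^j$, $j<m$, we get
$\|D^{(n)}\|^q_{\Fom\to L^q(\mu)}+C_{\mu,n}\lesssim N$. The reverse inequality
follows from the same equivalence and the identity
$g=T_{m-1}g+D^{(n)}(g^{(m)})$. \qed

\end{document}
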